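\documentclass[11pt]{amsart}

\usepackage{mathtools,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A $\C^0$-local isoperimetric inequality]{A $\C^0$-local isoperimetric inequality\\ for domains with nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

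\begin{abstract}
We prove the sharp Euclidean isoperimetric inequality, with its equality case, for all subsets of a ball whose metric is nonpositively curved and uniformly close to the Euclidean one. No derivatives of the metric are controlled. These balls need not be $\textup{CAT}(0)$ spaces, or domains in a Cartan-Hadamard manifold. More generally, the Cartan-Hadamard inequality for curvature $\leq k\leq 0$ persists under $\C^0$-small perturbations, with the same curvature bound, of any compact Lipschitz domain. In dimensions $n\geq 3$, the local inequality fails for every Sobolev norm which does not control the $\C^0$-norm.
\end{abstract}

\subjclass[2020]{Primary 53C20, 49Q20; Secondary 53C23, 52A38}
\keywords{Isoperimetric ratio, nonpositive curvature, Cartan-Hadamard conjecture, bi-Lipschitz perturbation, Lipschitz approximation, calibration.}

\maketitle

\section{Introduction}

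A set $E$ with volume $|E|_g>0$ and finite perimeter $|\partial E|_g$, with respect to a Riemannian metric $g$ in dimension $n\geq 2$, has \emph{isoperimetric ratio} $\I(E_g)\coloneqq|\partial E|_g^n/|E|_g^{n-1}$. Let $B^n\subset\R^n$ be the closed unit ball and $\delta$ be the Euclidean metric. According to the \emph{Cartan-Hadamard conjecture}, which is now a theorem \cite{openai-ch,adnr},
$$
\I(E_g)\geq \I(B^n_\delta)
$$
whenever $E$ lies in a \emph{Cartan-Hadamard manifold}, i.e., one which is complete, simply connected, and has nonpositive (sectional) curvature. Ghomi and Stavroulakis \cite[Thm. 1.1]{gs} found a local counterpart which involves no ambient space. Let $\M_0(B^n)$ denote the set of smooth metrics of nonpositive curvature on $B^n$. They showed that $\I(B^n_g)\geq\I(B^n_\delta)$ if $g\in\M_0(B^n)$ is $\C^2$-close to $\delta$. Here we remove all assumptions on the derivatives of $g$, and treat all subsets of the ball.

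\begin{thm}\label{thm:main}
For each $n\geq 2$ there is $\epsilon>0$ with the following property. If $g\in\M_0(B^n)$ and $|g-\delta|_{\C^0(B^n)}\leq\epsilon$, then $\I(E_g)\geq\I(B^n_\delta)$ for every set $E\subset B^n$ of positive volume and finite perimeter, including $E=B^n$. Equality holds only if $E$ is, up to a null set, isometric to a Euclidean ball.
\end{thm}

The perimeter here includes the part of $\partial E$ which lies on $\partial B^n$. For $n=2$ closeness is not needed \cite{weil}. In all other dimensions, uniform convergence is the exact threshold on the Sobolev scale:

\begin{thm}\label{thm:sharp}
Let $n\geq 3$, $m\geq 0$ be an integer, and $1\leq p<\infty$. Then $\delta$ is a local minimum of $g\mapsto\I(B^n_g)$ on $\M_0(B^n)$ in the $W^{m,p}$-topology if and only if $W^{m,p}(B^n)\subset\C^0(B^n)$, that is, $mp>n$ or $(m,p)=(n,1)$.
\end{thm}

The argument in \cite{gs} rests on the fact that $B^n_g$ is star-shaped in normal coordinates. A $\C^0$ bound gives no such control near the boundary. Instead we inscribe in $E$ a star-shaped domain which avoids the cut locus of its center, and extend its radial vector field to $E$ by averaging. The resulting error in the divergence theorem is negligible compared to the area of the part of $\partial E$ which the inscribed domain does not touch, while that part contributes a definite fraction of its area to the isoperimetric deficit. This method applies to perturbations of any compact Lipschitz domain in a Cartan-Hadamard manifold, and to any curvature bound $k\leq 0$; see Theorem \ref{thm:main2}. Our comparison of volume and area through the Jacobian of the exponential map comes from \cite{gs}. The inscribed domain is modeled on Lipschitz approximations in geometric measure theory \cite{semmes,maggi}. We also use Fuglede's spectral argument \cite{fuglede}, and pass to minimizers in the spirit of Cicalese and Leonardi \cite{cl}.

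Weil \cite{weil}, Kleiner \cite{kleiner}, and Croke \cite{croke} proved the Cartan-Hadamard conjecture for $n=2$, $3$, and $4$ respectively. In 2026, Chen, Ghomi, and Wang \cite{cgw} reached $n\leq 9$, and OpenAI \cite{openai-ch} settled all dimensions and all curvature bounds $k\leq 0$. The equality case for $k<0$ is due to Agnoletto, Da Silva, Nardulli, and Resende \cite{adnr}. The sharp Euclidean inequality also holds in $\textup{CAT}(0)$ spaces \cite{openai-cat}, where Lytchak \cite{lytchak} established rigidity. When $g\in\M_0(B^n)$ is $\C^1$-close to $\delta$, the ball $B^n_g$ has convex boundary and is $\textup{CAT}(0)$ \cite[Lem. 2.1]{gs}. So these works yield Theorem \ref{thm:main} with the $\C^1$-norm in place of the $\C^0$-norm. In the opposite direction, Kloeckner and Kuperberg \cite{kk} constructed negatively curved $3$-balls with arbitrarily small isoperimetric ratio. We borrow their idea of attaching a small $2$-handle to prove Theorem \ref{thm:sharp}.

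\begin{note}
Every $\C^0$-neighborhood of $\delta$ in $\M_0(B^n)$, $n\geq 3$, contains metrics which are not $\textup{CAT}(0)$, and admit no isometric immersion into a Cartan-Hadamard $n$-manifold (Note \ref{note:embed}). So the global results above do not cover Theorem \ref{thm:main}. Nor does its proof use them. They enter only when the unperturbed metric in Theorem \ref{thm:main2} is not the model metric of curvature $k$.
\end{note}

\begin{note}
Closeness to $\delta$ cannot be traded for star-shapedness (Note \ref{note:star}), and for $n\geq 4$ sectional curvature cannot be replaced by Ricci curvature (Note \ref{note:other}). Our proof uses compactness, and gives no explicit value for $\epsilon$.
\end{note}

\section{Preliminaries}

For $k\leq 0$ set $\sn(t)\coloneqq\sinh(\sqrt{-k}\,t)/\sqrt{-k}$, or $\sn(t)\coloneqq t$ if $k=0$. The model space $\Hyp^n_k$ is $\R^n$ with the metric $\delta^k\coloneqq dt^2+\sn(t)^2d\theta^2$ in polar coordinates. Let $S\coloneqq S^{n-1}$, and
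$$
a(t)\coloneqq\sn(t)^{n-1},\qquad b(t)\coloneqq\int_0^t a,\qquad H(t)\coloneqq\frac{a'(t)}{a(t)}.
$$
Then $H>0$ and $H'=-(n-1)/\sn^2$. The isoperimetric profile $\cP_k$ of $\Hyp^n_k$ is defined by $\cP_k(|S|b(t))=|S|a(t)$. Its derivative at $|S|b(t)$ is $H(t)$, so it is increasing and strictly concave. The next result is the classical isoperimetric theorem when $M=\Hyp^n_k$.

\begin{thm}[\cite{openai-ch}, {\cite[Thm. 1.1]{adnr}}]\label{thm:CH}
Let $M$ be a Cartan-Hadamard $n$-manifold with curvature $\leq k\leq 0$, and $E\subset M$ be a bounded set of positive volume and finite perimeter. Then $|\partial E|\geq\cP_k(|E|)$, with equality only if $E$ agrees up to a null set with an open set isometric to a ball in $\Hyp^n_k$.
\end{thm}

We refer to \cite{maggi} for sets of finite perimeter. The perimeter measure of $E$ is denoted by $\sigma$, its outward normal by $\nu$, and open metric balls by $B(x,s)$. A bounded open set $E$ of finite perimeter is \emph{$\Lambda$-regular} if for all $x\in\partial E$ and $0<s\leq 1/\Lambda$,
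$$
|B(x,s)\cap E|\geq \frac{s^n}{\Lambda},\qquad |B(x,s)\setminus E|\geq \frac{s^n}{\Lambda},\qquad \frac{s^{n-1}}{\Lambda}\leq\sigma\big(B(x,s)\big)\leq\Lambda s^{n-1}.
$$
Then $\sigma$ is the restriction of the Hausdorff measure $\cH^{n-1}$ to $\partial E$, by Federer's theorem \cite[Thm. 16.2]{maggi}.

Given metrics $g$ and $g_0$, let $\|g-g_0\|_D$ be the supremum of $|g(\xi,\xi)-1|$ over $g_0$-unit vectors $\xi$ based in $D$. In the next three lemmas $(M,g_0)$ is a Cartan-Hadamard manifold, $g$ is a smooth metric on $M$ with $\|g-g_0\|_M\leq\epsilon$, where $\epsilon$ is less than a small absolute constant, and $U\subset M$ is an open set on which $g$ has nonpositive curvature. The distances of $g$ and $g_0$ are $d$ and $d_0$. Balls and geodesics refer to $g$ unless indicated otherwise, and geodesics have constant speed. For a pair of geodesics $\gamma_1$, $\gamma_2$ we set
$$
\phi(t)\coloneqq d\big(\gamma_1(t),\gamma_2(t)\big).
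$$

\begin{lem}\label{lem:straight}
If $\gamma_1,\gamma_2\colon[0,1]\to M$ are minimizing geodesics of length $\leq\ell$, and $\phi(0)\leq\ell$, then $\phi(t)\leq(1-t)\phi(0)+t\phi(1)+C\sqrt\epsilon\,\ell$ for an absolute constant $C$.
\end{lem}

\begin{proof}
Let $\ol\gamma_i$ be the $g_0$-geodesic with the same endpoints $x$, $y$ as $\gamma_i$. By the $\textup{CAT}(0)$ inequality for $d_0$,
$$
d_0\big(\gamma_i(t),\ol\gamma_i(t)\big)^2\leq(1-t)\,d_0\big(\gamma_i(t),x\big)^2+t\,d_0\big(\gamma_i(t),y\big)^2-t(1-t)\,d_0(x,y)^2.
$$
The right side vanishes if $d_0$ is replaced by $d$, so it is at most $\epsilon\ell^2$. The claim now follows from the convexity of $t\mapsto d_0(\ol\gamma_1(t),\ol\gamma_2(t))$.
\end{proof}

\begin{lem}\label{lem:convex}
If $B(z,10s)\subset U$, then $\phi$ is convex for any geodesics $\gamma_1$, $\gamma_2$ in $B(z,s)$.
\end{lem}

\begin{proof}
Let $x\in B(z,s)$. Since $B(x,9s)\subset U$, the map $\exp_x$ is nonsingular on the ball of radius $9s$. By the Gauss lemma, every path from $x$ of length $<9s$ lifts to that ball. Lifting the $g_0$-geodesics from $x$, we obtain a continuous right inverse of $\exp_x$ on the $g_0$-ball of radius $3s$ about $x$. Geodesics from $x$ of length $<2s$ stay in this ball. Hence, by uniqueness of lifts, $\exp_x$ is injective on vectors of length $<2s$. Thus any two points of $B(z,s)$ are joined by a unique minimizing geodesic, which lies in $U$ and so has no conjugate points. Consequently $\phi$ is smooth wherever it is positive, and $\phi''\geq 0$ there by the second variation formula. As $\phi\geq 0$, it is convex.
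\end{proof}

Combining these facts, we obtain a bound which does not depend on the length of the geodesics.

\begin{lem}\label{lem:fellow}
Let $s\geq 0$, and $\gamma_1,\gamma_2\colon[0,L]\to M$ be minimizing geodesics with $\phi(0)\leq s$ and $\phi(L)=0$. Suppose that $\gamma_1$ has unit speed, and
\begin{equation}\label{eq:john}
B\big(\gamma_1(t),t/2\big)\subset U\qquad\text{for}\quad 4s<t\leq L.
\end{equation}
Then $\phi\leq 202s$ on $[0,L]$.
\end{lem}

\begin{proof}
The length of $\gamma_2$ is at most $L+s$, so $\phi(t)\leq 2s+2t$. This gives the bound for $t\leq 100s$, and we may assume that $L>100s$. Let $t_0$ be the least number in $[100s,L]$ such that $\phi(t)\leq t/25$ on $[t_0,L]$. By \eqref{eq:john} and Lemma \ref{lem:convex}, $\phi$ is convex on $[t_0,L]$. Since $\phi(L)=0$, it is nonincreasing there. So we are done if $t_0=100s$. Otherwise $\phi(t_0)=t_0/25$ and $s<t_0/100$. Set $t_1\coloneqq\min\{2t_0,L\}$. Then $(t_0/t_1)\phi(t_1)\leq\phi(t_0)/2$. So Lemma \ref{lem:straight}, applied on $[0,t_1]$, yields
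$$
\frac{t_0}{25}\leq\frac{t_0}{100}+\frac{t_0}{50}+C\sqrt\epsilon\,t_0,
$$
which is impossible for small $\epsilon$.
\end{proof}

We also need a Poincar\'e inequality which tolerates an exceptional set.

\begin{lem}\label{lem:poincare}
There is $C=C(n)$ such that for every Lipschitz function $z$ on $S$, and measurable set $A\subset S$,
$$
\int_S z^2\leq\frac1{2n}\int_{S\setminus A}|\nabla z|^2+C\sup|z|\left(\int_A|\nabla z|+\Big|\int_S z\,d\theta\Big|+\Big|\int_S z\,\theta\,d\theta\Big|\right).
$$
\end{lem}

\begin{proof}
Write $z=z_0+z_1$, where $z_0$ is the projection of $z$ to spherical harmonics of degree $\leq 1$. The last two terms above bound $\int z_0^2$, and $\sup|z_1|\leq C\sup|z|$. Solve $-\Delta y=z_1$. Since the Green function of $S$ has integrable gradient, $|\nabla y|\leq C\sup|z|$. Since harmonics of degree $\geq 2$ have eigenvalues $\geq 2n$, we have $2n\int|\nabla y|^2\leq\int z_1^2$. Hence
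$$
\int_S z_1^2=\int_S\langle\nabla z,\nabla y\rangle\leq\frac1{4n}\int_{S\setminus A}|\nabla z|^2+\frac12\int_S z_1^2+C\sup|z|\int_A|\nabla z|,
$$
which completes the proof.
\end{proof}

\section{Proof of the Main Result}

We say that a compact subset $D$ of a Cartan-Hadamard manifold has \emph{exterior density} $\kappa>0$ if
$$
|B(x,s)\setminus D|\geq\kappa s^n\qquad\text{for all $x\in\partial D$ and $s>0$}.
$$
Every compact Lipschitz domain has this property for some $\kappa$, and convex bodies in $\R^n$ have it with $\kappa=|B^n|/2$. By a metric on $D$ we mean the restriction of a smooth metric defined near $D$.

\begin{thm}\label{thm:main2}
Let $(M,g_0)$ be a Cartan-Hadamard $n$-manifold with curvature $\leq k\leq 0$, and $D\subset M$ be a compact set with exterior density $\kappa$. There is $\epsilon>0$ such that, if $g$ is a metric on $D$ with curvature $\leq k$ and $\|g-g_0\|_D\leq\epsilon$, then
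$$
|\partial E|_g\geq\cP_k(|E|_g)
$$
for every set $E\subset D$ of positive volume and finite perimeter. Equality holds only if $E$ is, up to a null set, isometric to a ball in $\Hyp^n_k$. If $(M,g_0)=(\R^n,\delta)$, then $\epsilon$ depends only on $n$ and $\kappa$.
\end{thm}

Theorem \ref{thm:main} is the case $D=B^n\subset\R^n$; indeed a single $\epsilon$ serves all convex bodies in $\R^n$. At the end of this section we will reduce Theorem \ref{thm:main2} to the following statement about regular sets near a ball.

\begin{prop}\label{prop:local}
Let $k_j\leq 0$ converge to $k_\infty$, and $g_j$ be smooth metrics on $\R^n$ with $\|g_j-\delta^{k_\infty}\|_{\R^n}\to 0$. Let $E_j$ be $\Lambda$-regular sets in $(\R^n,g_j)$, for a fixed $\Lambda$, such that $g_j$ has curvature $\leq k_j$ on $E_j$, and
$$
|E_j|_{g_j}=|B^n|_{\delta^{k_j}},\qquad(1-\eta_j)B^n\subset E_j\subset(1+\eta_j)B^n,
$$
where $\eta_j\to 0$. Then, for large $j$, $|\partial E_j|_{g_j}\geq|\partial B^n|_{\delta^{k_j}}$, with equality only if $E_j$ is isometric to the open unit ball of $\Hyp^n_{k_j}$.
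\end{prop}

Until this proposition is proved, we assume that $j$ is large and omit it from the notation. Metric notions refer to $g=g_j$, and $\sn$, $a$, $b$, $H$ refer to $k=k_j$. Positive constants $c$, $C$ are independent of $j$, and $o(1)$ denotes quantities which tend to $0$ as $j\to\infty$, uniformly in all other variables.

Let $p$ be a minimum point of $x\mapsto\int_E d(x,y)\,dy$. These functions are uniformly proper, and converge locally uniformly to a rotationally symmetric strictly convex function on $\Hyp^n_{k_\infty}$. So $p$ tends to the origin. Set $r\coloneqq d(p,\cdot)$, and identify $S$ with the unit sphere of the tangent space at $p$. For $y\neq p$ outside the cut locus of $p$, let $\theta(y)\in S$ be the direction of the minimizing geodesic from $p$ to $y$. Then $d(\cdot,y)$ has gradient $-\theta(y)$ at $p$. Since the cut locus is a null set,
\begin{equation}\label{eq:center}
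\int_E\theta(y)\,dy=0.
\end{equation}

Now fix $\tau\coloneqq 10^{-3}$, and define
\begin{gather*}
u(x)\coloneqq\min_{y\notin E}\big(r(y)+\tau d(x,y)\big),\qquad v(x)\coloneqq\max_{y\in\ol E}\big(r(y)-\tau d(x,y)\big),\\
h\coloneqq v-u,\qquad w\coloneqq u-20h^+,
\end{gather*}
where $h^+\coloneqq\max\{h,0\}$. These functions have Lipschitz constants $\tau$, $\tau$, $2\tau$, and $41\tau<1/20$ respectively. Note that $u\leq r$ outside $E$, and $r\leq v$ on $\ol E$. Furthermore $u\geq 1-o(1)$ and $v\leq 1+o(1)$. So $h\leq o(1)$ and $w\geq 1-o(1)$. Set
$$
\Omega\coloneqq\{r<w\},\qquad G\coloneqq\{r<u\},\qquad T\coloneqq\ol E\setminus G.
$$
Then $p\in\Omega\subset G\subset E$ and $\partial E\subset T$. On $T$ we have $u\leq r\leq v$. So $T$ is the union of $T_0\coloneqq T\cap\{h=0\}$ and $T_+\coloneqq T\cap\{h>0\}$. The errors in our estimates will be measured by
$$
\beta\coloneqq\sigma(T_+).
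$$

\begin{lem}\label{lem:star}
If $s\geq 0$ and $r(x)\leq u(x)+s$, then every unit speed minimizing geodesic $\gamma_1$ from $x$ to $p$ satisfies \eqref{eq:john} with $U=E$. The set $\{r\leq u\}$ is disjoint from the cut locus of $p$. Furthermore, $G$ and $\Omega$ are star-shaped with respect to $p$, and
$$
\Omega=\{\exp_p(t\theta):\theta\in S,\ 0\leq t<f(\theta)\}
$$
for a Lipschitz function $f=1+o(1)$.
\end{lem}

\begin{proof}
At $\gamma_1(t)$ we have $u-r\geq(1-\tau)t-s$. Since $u-r$ is $(1+\tau)$-Lipschitz, it is positive on $B(\gamma_1(t),t/2)$ when $t>4s$. So this ball lies in $G\subset E$. If $r(x)\leq u(x)$, then Lemma \ref{lem:fellow} with $s=0$ shows that $\gamma_1$ is unique. It has no conjugate points, since it lies in $\ol E$. Thus $x$ is not a cut point of $p$.

For each $\theta$, the function $t\mapsto t-u(\exp_p(t\theta))$ is initially negative, and increases at rate $\geq 1-\tau$. Its zero precedes the cut time, for otherwise the cut point would lie in $\{r\leq u\}$. So $G$ is star-shaped. The same applies to $t-w(\exp_p(t\theta))$, which increases at rate $\geq 19/20$ and is Lipschitz in $\theta$. Hence its zero $f(\theta)$ is a Lipschitz function. Finally $f=1+o(1)$, because $w\geq 1-o(1)$ and $\Omega\subset E$.
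\end{proof}

Let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates about $p$. By Rauch's theorem, in $\ol G$ the singular values of the differential of $\theta\mapsto\exp_p(t\theta)$ are at least $\sn(t)$, and
\begin{equation}\label{eq:rauch}
\partial_t\ln(J/a)=\Delta r-H(r)\geq 0.
\end{equation}
Following \cite{gs}, we set $\rho(\theta)\coloneqq J(f(\theta),\theta)/a(f(\theta))$. Then
\begin{equation}\label{eq:J}
a(t)\leq J(t,\theta)\leq\rho(\theta)a(t)\qquad\text{for}\quad t\leq f(\theta).
\end{equation}
Let $\psi$ be the angle between $\nabla r$ and the outward normal of $\partial\Omega$, which is defined almost everywhere. The area element of $\partial\Omega$ is $\rho\,a(f)\sec\psi\,d\theta$. We also have
\begin{equation}\label{eq:slope}
\sin\psi\leq 1/20,\qquad|\nabla f|\leq\rho\,\sn(f)\tan\psi,
\end{equation}
where $\nabla f$ is the gradient on the round sphere. The first inequality holds since $r=w$ on $\partial\Omega$. The second holds since, at $t=f(\theta)$, the singular values above have product $\rho\,\sn(f)^{n-1}$, so none exceeds $\rho\,\sn(f)$.

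At a point of $T_0$ we have $r=u=v=w$. The radial geodesic continues to minimize slightly beyond this point, where $r>v$, and thus leaves $\ol E$. So
\begin{equation}\label{eq:contact}
T_0\subset\partial E\cap\partial\Omega.
\end{equation}
Near $T_+$ the function $r$ may be singular, but it is almost linear at scales $\geq h$:

\begin{lem}\label{lem:blowup}
For each $j$ choose $x\in T$ and $s>0$ with $h(x)\leq s=o(1)$. Along a subsequence, there are affine coordinates $y$ centered at $x$ in which $s^{-2}g\to\delta$ locally uniformly, and $(r-r(x))/s\to y_n$ locally uniformly and in $W^{1,2}_{\mathrm{loc}}$.
\end{lem}

\begin{proof}
Choose the coordinates so that $s^{-2}g=\delta$ at $x$. The rescaled metrics converge to $\delta$, because $g$ converges uniformly to a continuous metric. Along a subsequence, $(r-r(x))/s$ converges to a $1$-Lipschitz function $r_\infty$. Since $r(x)/s\to\infty$, we may also assume that minimizing geodesics from $x$ to $p$ converge to a Euclidean ray, which is $t\mapsto-te_n$ after a rotation.

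Fix $y$. Minimizing geodesics from the point with coordinates $y$ to $p$ subconverge to a ray from $y$, along which $r_\infty$ decreases at unit rate. By Lemmas \ref{lem:star} and \ref{lem:fellow}, with $(|y|+1)s$ in place of $s$, the two rays stay within a bounded distance. So they are parallel. Thus $r_\infty(y-te_n)=r_\infty(y)-t$ for all $y$ and $t\geq 0$. As $r_\infty$ is $1$-Lipschitz, it follows that $r_\infty=y_n$. Finally, the gradients of the rescaled functions have norm $\leq 1+o(1)$ on compact sets, and converge weakly to the unit vector $e_n$. So they converge in $L^2_{\mathrm{loc}}$.
\end{proof}

By Vitali's covering lemma, there are countably many points $x_i\in T_+$ such that, with $h_i\coloneqq h(x_i)$, the balls $B(x_i,h_i)$ are disjoint, while the balls $B(x_i,5h_i)$ cover $T_+$. Set $B_i\coloneqq B(x_i,10h_i)$. Then
\begin{equation}\label{eq:whitney}
|h-h_i|\leq h_i/50\qquad\text{on}\quad B_i.
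\end{equation}
So intersecting balls $B_i$ have comparable radii, each point lies in at most $C$ of them, and they form a locally finite family outside $T_0$. They miss $T_0$ by \eqref{eq:whitney}. They also miss $\Omega$, since $u-r\leq 10(1+\tau)h_i<20h$ on $B_i$. Let
$$
Z\coloneqq\{\theta\in S:\exp_p(f(\theta)\theta)\notin T_0\}.
$$

\begin{lem}\label{lem:cover}
The following hold:
\begin{enumerate}
\item[(i)] $h_i^{n-1}\leq C\sigma(B_i)$, and $\sum h_i^{n-1}\leq C\beta$,
\item[(ii)] $\ol E\setminus\Omega\subset T_0\cup\bigcup B(x_i,30h_i)$,
\item[(iii)] $|E\setminus\Omega|\leq o(1)\beta$, and $|Z|\leq C\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:blowup}, $B(x_i,3h_i)$ contains a point where $r\geq r(x_i)+2h_i$. At that point $v\leq r(x_i)+(1+3\tau)h_i<r$, so it lies outside $\ol E$. Hence $B(x_i,3h_i)$ meets $\partial E$. Now (i) follows from regularity of $E$, since the balls $B_i$ have bounded overlap and $B_i\cap\partial E\subset T_+$.

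For (ii) we need only consider $x\in G\setminus\Omega$. Then $0<u(x)-r(x)\leq 20h(x)$. So the radial geodesic through $x$ reaches a point $x'\in\partial G\subset T$ within distance $21h(x)$. We have $h(x')\geq(1-42\tau)h(x)>0$. Thus $x'\in B(x_i,5h_i)$ for some $i$, and $h(x)\leq 1.1\,h_i$ by \eqref{eq:whitney}. So $d(x,x_i)<30h_i$.

By (i) and (ii), $|E\setminus\Omega|\leq C\sum h_i^n\leq o(1)\beta$. Next let $Z_i$ consist of those $\theta$ with $\exp_p(f(\theta)\theta)\in B(x_i,30h_i)$. These sets cover $Z$. The radial segments $f(\theta)-h_i<t<f(\theta)$, for $\theta\in Z_i$, lie in $B(x_i,31h_i)$, and fill a volume $\geq ch_i|Z_i|$ by \eqref{eq:J}. So $|Z_i|\leq Ch_i^{n-1}$, which yields (iii).
\end{proof}

Next we extend $\nabla r$ from $\Omega$ to $\ol E$. Let $Y_i$ be the vector field such that $\sqrt{\det g}\,Y_i$ is constant, and equals the Lebesgue average of $\sqrt{\det g}\,\nabla r$ over $B_i$. Then $\diver Y_i=0$. By Lemma \ref{lem:blowup}, applied with $x=x_i$ and $s=h_i$,
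\begin{equation}\label{eq:Y}
\sup_{B_i}|Y_i|\leq 1+o(1),\qquad\int_{B_i}|Y_i-\nabla r|\leq o(1)h_i^n.
\end{equation}
These bounds are uniform in $i$, since the choice of $i$ may vary with $j$. Take Lipschitz functions $0\leq\zeta_i\leq 1$ which equal $1$ on $B(x_i,5h_i)$, vanish outside $B_i$, and satisfy $|\nabla\zeta_i|\leq 1/h_i$. Set
$$
\chi_i\coloneqq\frac{\zeta_i}{\max\{1,\sum_l\zeta_l\}},\qquad\chi\coloneqq 1-\sum\chi_i,\qquad X\coloneqq\chi\nabla r+\sum\chi_iY_i.
$$
Then $|\nabla\chi_i|\leq C/h_i$ and $0\leq\chi\leq 1$. Furthermore $\chi=1$ on $\Omega\cup T_0$, and $\chi=0$ near $T_+$.

The field $X$ is Lipschitz near each point of $\ol E\setminus\{p\}$, with constants which may depend on $j$. This is clear on $G\cup T_+$. Near a point of $T_0$, the function $r$ is smooth by Lemma \ref{lem:star}, and the nearby balls $B_i$ are small by \eqref{eq:whitney}. On these balls $Y_i-\nabla r$ is $O(h_i)$, with bounded derivatives. So the terms of $X-\nabla r=\sum\chi_i(Y_i-\nabla r)$ are uniformly Lipschitz, and the sum is Lipschitz by bounded overlap. Since $X$ is bounded and $\Delta r$ is integrable near $p$, the divergence theorem applies to $X$ on $E$. Almost everywhere on $E$,
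\begin{equation}\label{eq:div}
\diver X=\chi\Delta r+\sum\langle\nabla\chi_i,Y_i-\nabla r\rangle,
\end{equation}
where $\chi\Delta r$ is read as $0$ outside $G$. By \eqref{eq:Y}, the $i$th term of the sum has $L^1$-norm at most $o(1)h_i^{n-1}$. We will bound the isoperimetric deficit from below in terms of the nonnegative quantities
$$
N\coloneqq\int_S(\rho-1)\,d\theta,\qquad Q\coloneqq\int\big(1-\langle X,\nu\rangle\big)^+d\sigma+\int_{G\setminus\Omega}\chi\Delta r.
$$

\begin{lem}\label{lem:flux}
We have
$$
|\partial E|\geq\int_S\rho\,a(f)\,d\theta+Q-o(1)\beta,\qquad Q\geq\int_{S\setminus Z}\rho\,a(f)(\sec\psi-1)\,d\theta.
$$
\end{lem}

\begin{proof}
Since $|X|=1$ on $T_0$, and $|X|\leq 1+o(1)$ on $T_+$,
$$
|\partial E|\geq\int_E\diver X+\int\big(1-\langle X,\nu\rangle\big)^+d\sigma-o(1)\beta.
$$
Furthermore $\int_\Omega\Delta r=\int_S\rho\,a(f)\,d\theta$. So \eqref{eq:div} and Lemma \ref{lem:cover}(i) give the first inequality. By \eqref{eq:contact}, and since $\Omega\subset E$, the outward normals of $\Omega$ and $E$ agree $\cH^{n-1}$-almost everywhere on $T_0$. Hence $Q\geq\int_{T_0}(1-\cos\psi)\,d\cH^{n-1}$, which is the second inequality.
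\end{proof}

The next lemma allows us to absorb the errors $o(1)\beta$.

\begin{lem}\label{lem:beta}
$\beta\leq C(Q+N)$.
\end{lem}

\begin{proof}
Consider the measure
$$
\mu(A)\coloneqq\int_A\big(1-\langle X,\nu\rangle\big)^+d\sigma+\int_{A\cap G}\chi\big(\Delta r-H(r)\big).
$$
By \eqref{eq:rauch} it is nonnegative, and $\int_\Omega(\Delta r-H(r))=\int_S\int_0^fa\,\partial_t(J/a)\,dt\,d\theta\leq CN$. So $\mu(\R^n)\leq Q+CN$. For $x\in\partial E\cap T_+$, let $x^-\notin E$ and $x^+\in\ol E$ realize $u(x)$ and $v(x)$. Define $\ell=\ell(x)$ by
\begin{equation}\label{eq:ell}
\tau\ell\coloneqq r(x^+)-r(x^-)=h(x)+\tau d(x,x^+)+\tau d(x,x^-).
\end{equation}
Then $0<\ell=o(1)$, $h(x)\leq\tau\ell$, and $d(x,x^\pm)\leq\ell$. We claim that
\begin{equation}\label{eq:claim}
\mu\big(B(x,3\ell)\big)\geq c\,\ell^{n-1}.
\end{equation}
Granting this, choose disjoint balls $B(x,3\ell(x))$ whose fivefold enlargements cover $\partial E\cap T_+$. Summing over them gives $\beta\leq C\sum\ell(x)^{n-1}\leq C\mu(\R^n)$, as desired.

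If \eqref{eq:claim} fails, then along a subsequence there are points $x$ with $\mu(B(x,3\ell))=o(1)\ell^{n-1}$. Since $h\leq 7\tau\ell$ on $B(x,3\ell)$, any $B_i$ which meets this ball lies in $B(x,4\ell)$, by \eqref{eq:whitney}. So these balls satisfy $\sum h_i^{n-1}\leq C\sigma(B(x,4\ell))\leq C\ell^{n-1}$, by Lemma \ref{lem:cover}(i). Also $H(r)\leq C$ on $B(x,3\ell)$. Thus \eqref{eq:Y} and \eqref{eq:div} yield
$$
\int_{B(x,3\ell)}|X-\nabla r|=o(1)\ell^n,\qquad\int_{E\cap B(x,3\ell)}|\diver X|=o(1)\ell^{n-1}.
$$
Apply Lemma \ref{lem:blowup} with $s=\ell$, and replace $g$ and $X$ by $\ell^{-2}g$ and $\ell X$. On $W\coloneqq\{|y|<2\}$ we then have $X\to e_n$ in $L^1$, while $\diver X\to 0$ in $L^1(E\cap W)$. By the upper bound on $\sigma$, we may assume that $E$ converges in $L^1_{\mathrm{loc}}$ to a set $E_\infty$ of locally finite perimeter, with perimeter measure $\sigma_\infty$ and normal $\nu_\infty$. Let $\zeta$ be a smooth function which is positive on $W$ and vanishes elsewhere. Then
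$$
\int\zeta\,d\sigma\leq\int\zeta\langle X,\nu\rangle\,d\sigma+o(1)=\int_E\diver(\zeta X)+o(1)\;\longrightarrow\;\int_{E_\infty}\partial_n\zeta.
$$
By lower semicontinuity, $\int\zeta\,d\sigma_\infty\leq\int\zeta\langle e_n,\nu_\infty\rangle\,d\sigma_\infty$. So $\nu_\infty=e_n$ in $W$, which means that $E_\infty$ agrees in $W$ with a half-space $\{y_n<t\}$.

We may assume that $x^\pm$ converge to points $y^\pm\in W$. Since $E$ is $\Lambda$-regular, every neighborhood of $y^+$ meets $E_\infty$ in positive measure, and every neighborhood of $y^-$ meets its complement in positive measure. Hence $y_n^+\leq t\leq y_n^-$. But $y_n^+-y_n^-=\tau$ by \eqref{eq:ell} and Lemma \ref{lem:blowup}. This contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Set $z\coloneqq f-1=o(1)$, and $\omega\coloneqq a(1)/\sn(1)^2$. First we estimate $\int z^2$. Let $V(\theta)\coloneqq\int_0^{f(\theta)}J\,dt$. By \eqref{eq:J},
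\begin{equation}\label{eq:V}
b(f)\leq V\leq\rho\,b(f).
\end{equation}
Since $|E|=|S|b(1)$, and by \eqref{eq:center}, both $|\int_S(V-b(1))\,d\theta|$ and $|\int_SV\theta\,d\theta|$ are at most $|E\setminus\Omega|$. Furthermore $b(f)=b(1)+a(1)z+O(z^2)$. So, by Lemma \ref{lem:cover}(iii),
$$
\Big|\int_Sz\,d\theta\Big|+\Big|\int_Sz\,\theta\,d\theta\Big|\leq C\Big(N+\beta+\int_Sz^2\Big).
$$
Let $A\coloneqq Z\cup\{\rho>3/2\}$. Then $|A|\leq C\beta+2N$. So \eqref{eq:slope} gives
$$
\int_A|\nabla z|\leq C\int_A\rho\leq C(N+\beta).
$$
Outside $A$ we have $\rho(\sec\psi+1)\leq 3.1$. Writing $\tan^2\psi=(\sec\psi+1)(\sec\psi-1)$ in \eqref{eq:slope}, we find that $\omega|\nabla z|^2\leq 4\rho\,a(f)(\sec\psi-1)$ there. Thus $\omega\int_{S\setminus A}|\nabla z|^2\leq 4Q$ by Lemma \ref{lem:flux}. Now Lemmas \ref{lem:poincare} and \ref{lem:beta} yield
\begin{equation}\label{eq:z}
\omega\int_Sz^2\leq\frac2nQ+o(1)(Q+N).
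\end{equation}

Next let $F\coloneqq a-H(1)b$. Then $F(0)=0$ and $F'=a\,(H-H(1))$. So $F(1)\geq c$, $F'(1)=0$, and $F''(1)=-(n-1)\omega$. By \eqref{eq:V} and Lemma \ref{lem:cover}(iii), $|E|\leq\int_S\rho\,b(f)\,d\theta+o(1)\beta$. Hence Lemma \ref{lem:flux} gives
\begin{align*}
|\partial E|-|S|a(1)&=|\partial E|-H(1)|E|-|S|F(1)\\
&\geq\int_S\big((\rho-1)F(f)+F(f)-F(1)\big)\,d\theta+Q-o(1)\beta\\
&\geq cN-\Big(\frac{n-1}2+o(1)\Big)\omega\int_Sz^2+Q-o(1)\beta.
\end{align*}
By \eqref{eq:z} and Lemma \ref{lem:beta}, we conclude that
$$
|\partial E|-|S|a(1)\geq cN+\frac Qn-o(1)(Q+N),
$$
which is nonnegative for large $j$.

If $|\partial E|=|S|a(1)$, then $Q=N=0$. So $\beta=0$, and there are no balls $B_i$. Thus $E=\Omega$ by Lemma \ref{lem:cover}(ii) and \eqref{eq:contact}. Furthermore $f=1$ by \eqref{eq:z}, and $\rho=1$. Hence $J=a$ on $\Omega$, so all singular values of the differential of $\theta\mapsto\exp_p(t\theta)$ equal $\sn(t)$. Thus $g=\delta^k$ on $E$ in normal coordinates.
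\end{proof}

It remains to show that counterexamples to Theorem \ref{thm:main2} would lead to sets of the kind we have just treated.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that the conclusion fails for metrics $g_j$ on $D_j$, with curvature $\leq k$ and $\|g_j-g_0\|_{D_j}\to 0$. Here $D_j=D$, except that in the Euclidean case $D_j$ may be any compact sets with exterior density $\kappa$. Using cutoff functions, extend $g_j$ to $M$ so that $\|g_j-g_0\|_M\to 0$. Let $m_j\leq 1$ be the infimum of $|\partial E|_{g_j}/\cP_k(|E|_{g_j})$ over $E\subset D_j$.

This infimum is attained by a set $E_j$ which violates the conclusion. Indeed, if $m_j=1$, any violating set will do. If $m_j<1$, the volumes in a minimizing sequence stay away from $0$, because sets of small volume in a compact region satisfy the Euclidean isoperimetric inequality up to a factor tending to $1$ \cite[App. C]{bm}. So a minimizer exists by compactness and lower semicontinuity. In particular $m_j>0$.

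Let $R_j$ be the radius of the ball in $\Hyp^n_k$ with volume $|E_j|_{g_j}$. Replace $g_j$ by $R_j^{-2}g_j$, and set $k_j\coloneqq kR_j^2$. Then $|E_j|_{g_j}=|B^n|_{\delta^{k_j}}$. Unless $M$ is Euclidean, $R_j$ is bounded, and we may assume that $R_j\to R\geq 0$. So $k_j\to k_\infty$ in every case. In normal coordinates of $R_j^{-2}g_0$, centered at any points of $D_j$, the metrics $g_j$ subconverge locally uniformly to a Cartan-Hadamard metric $g_\infty$ with curvature $\leq k_\infty$. This limit is Euclidean if $M$ is Euclidean or $R=0$, and is isometric to $R^{-2}g_0$ otherwise. In particular, the usual absolute and relative isoperimetric inequalities hold in coordinate balls of radius $\leq 1$, with uniform constants.

We claim that $E=E_j$ is $\Lambda$-regular, with $\Lambda$ independent of $j$. By minimality, and concavity of $\cP_{k_j}$, every $E'\subset D_j$ satisfies
\begin{equation}\label{eq:min}
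|\partial E|-|\partial E'|\leq m_j\big(\cP_{k_j}(|E|)-\cP_{k_j}(|E'|)\big)\leq C\big(|E|-|E'|\big)^+.
\end{equation}
Let $B_s$ be the coordinate balls about a point in the support of $\sigma$, and set $V(s)\coloneqq|E\cap B_s|>0$. Taking $E'=E\setminus B_s$ in \eqref{eq:min} gives
$$
\sigma(B_s)\leq\cH^{n-1}(E\cap\partial B_s)+CV(s)
$$
for almost all $s\leq 1$. So $\sigma(B_s)\leq Cs^{n-1}$. Furthermore, the isoperimetric inequality for $E\cap B_s$ gives $cV^{1-1/n}\leq V'+V$. Integrating, we obtain $V(s)\geq cs^n$ for $s\leq c$. If $B_{s/2}\subset D_j$, the same argument with $E'=E\cup B_t$, $t<s/2$, shows that $|B_s\setminus E|\geq cs^n$. Otherwise $B_{s/2}$ contains a point of $\partial D_j$, and this bound follows from the exterior density, which is scale invariant. The relative isoperimetric inequality now gives $\sigma(B_s)\geq cs^{n-1}$. So the support of $\sigma$ is a null set, and $E$ agrees almost everywhere with an open set bounded by it. This representative is $\Lambda$-regular.

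The closure $\ol E$ is connected. Otherwise $E$ splits into two parts at positive distance, with volumes $V_1,V_2>0$, and strict concavity gives
$$
|\partial E|\geq m_j\big(\cP_{k_j}(V_1)+\cP_{k_j}(V_2)\big)>m_j\cP_{k_j}(|E|)=|\partial E|.
$$
By regularity, each unit ball centered in $\ol E$ contains a volume $\geq c$ of $E$. So the sets $E_j$ have uniformly bounded diameter.

Center the coordinates at points of $E_j$. Along a subsequence, $E_j$ converges in $L^1$ to a set $E_\infty$. With respect to $g_\infty$, it has the volume of the unit ball of $\Hyp^n_{k_\infty}$, and no greater perimeter. By Theorem \ref{thm:CH}, it is isometric to that ball. The isometry preserves radial geodesics. So, in normal coordinates of $g_\infty$ about its center, $E_\infty=B^n$ up to a null set, and $g_\infty=\delta^{k_\infty}$ on $B^n$. Regularity and $L^1$-convergence now give
$$
(1-\eta_j)B^n\subset E_j\subset(1+\eta_j)B^n
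$$
with $\eta_j\to 0$. Thus $\|g_j-\delta^{k_\infty}\|_{\ol E_j}\to 0$. After changing $g_j$ outside a small neighborhood of $\ol E_j$, and enlarging $\Lambda$, we may assume that $\|g_j-\delta^{k_\infty}\|_{\R^n}\to 0$. Proposition \ref{prop:local} then contradicts the choice of $E_j$.
\end{proof}

\section{Examples}

In this section $n\geq 3$. Theorem \ref{thm:sharp} rests on a local modification of the half-space $\R^n_-\coloneqq\{x_n\leq 0\}$ which reduces the area of its boundary.

\begin{lem}\label{lem:handle}
There is a smooth metric $\hat g$ of nonpositive curvature on $\R^n_-$, equal to $\delta$ outside a compact set, whose boundary area element satisfies $\int_{\partial\R^n_-}(dA_{\hat g}-dA_\delta)<0$.
\end{lem}

\begin{proof}
Write points of $\R^n$ as $(x,y,z)\in\R\times\R^{n-2}\times\R$, and take the quotient by $(x,y,z)\mapsto(-x,y,-z)$. Setting $x+iz=se^{i\vartheta/2}$ identifies the quotient with $\R^2\times\R^{n-2}$, where $(s,\vartheta)$ are polar coordinates on $\R^2$. For $s>0$ it carries the flat metric $ds^2+(s/2)^2d\vartheta^2+|dy|^2$. We first extend this metric from $\{s\geq 1\}$ to a smooth nonpositively curved metric near $\{s\geq 1\}\cup\{y=0\}$.

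Let $\Phi\colon\R^2\to\R$ be the mollification of $\max\{\xi_1/2,\xi_2\}$ by a radial kernel with small support. Then $\Phi$ is convex, and is not less than this maximum. It equals $\xi_1/2$ near the ray $[1/2,\infty)\times\{0\}$, and equals $\xi_2$ near $(-1,0)$. Choose a smooth regular curve $\gamma\colon[0,\infty)\to\R^2$ with $\gamma(s)=(-1,s)$ for small $s$, and $\gamma(s)=(s,0)$ for $s\geq 1/2$, which avoids the quadrant $\{\xi_1,\xi_2\leq 0\}$ for $s>0$. Let $\mathbf n$ be its unit normal. For small $|y_1|$, the map $\iota(s,y_1)\coloneqq\gamma(s)+y_1\mathbf n(s)$ is an immersion, and $\Phi\circ\iota>0$ when $s>0$. Consider
$$
\iota^*\delta+(\Phi\circ\iota)^2d\vartheta^2+dy_2^2+\dots+dy_{n-2}^2.
$$
This is a warped product of a flat base and a circle, with convex warping function. So it has nonpositive curvature \cite[Sec. 7]{bo}. It equals the quotient metric for $s\geq 1/2$. For small $s$ it equals $ds^2+s^2d\vartheta^2+|dy|^2$, and hence is smooth at $s=0$. This gives the extension.

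Let $N_0$ be the image of $\{z\leq-1\}$ in the quotient, which is a Euclidean half-space. Let $P\subset\R^{n-1}$ be the closed ball of radius $L$ centered at $(x,y)=(L+1,0)$. The image of $P\times[-1,1]$ lies in $\{s\geq 1\}$. It is a $1$-handle attached to $N_0$ along two disjoint copies of $P$, and adding it changes the boundary area by $2|\partial P|-2|P|$. Round the corners, symmetrically under $y\mapsto-y$ and with small change in area, to obtain a smooth domain $N_1\subset\{s\geq 1\}$.

The plane $\{y=0\}$ is transversal to $\partial N_1$. The complement of $N_1$ in this plane has a bounded component, whose closure is a smooth disk $\Sigma$ close to the image of the square $\{|x|,|z|\leq 1\}$. The curve $\partial\Sigma$ crosses the belt sphere $\partial P\times\{0\}$ of the $1$-handle exactly once, and transversely. So a thin tubular neighborhood of $\Sigma$ is a $2$-handle which cancels the $1$-handle \cite[Thm. 5.4]{milnor}. Adding it, and rounding corners, we obtain a nonpositively curved domain $N_2$ and a diffeomorphism $N_0\to N_2$ which is the identity outside a compact set.

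As the $2$-handle gets thinner, the area it adds tends to $2|\Sigma|$ if $n=3$, and to $0$ otherwise. So the total change in area is at most $2|\partial P|-2|P|+C$, with $C$ independent of $L$. This is negative for large $L$. We let $\hat g$ be the pullback of the metric of $N_2$ to $N_0\simeq\R^n_-$.
\end{proof}

Regarding metrics as matrix-valued functions, we transfer any metric $\hat g$ on $\R^n_-$ to $B^n$ by setting
\begin{equation}\label{eq:transfer}
g_t(x)\coloneqq\hat g\big((x-e_n)/t\big),\qquad t>0.
\end{equation}
Up to scale, this is the restriction of $\hat g$ to the ball $(B^n-e_n)/t$, which converges smoothly on compact sets to $\R^n_-$ as $t\to 0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $W^{m,p}\subset\C^0$, we apply Theorem \ref{thm:main}. Otherwise either $mp<n$, or $mp=n$ and $p>1$. Let $\hat g$ be as in Lemma \ref{lem:handle}. Then $g_t\in\M_0(B^n)$, and as $t\to 0$,
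$$
|\partial B^n|_{g_t}=|\partial B^n|_\delta-\big(c+o(1)\big)t^{n-1},\qquad|B^n|_{g_t}=|B^n|_\delta+O(t^n),
$$
with $c>0$. So $\I(B^n_{g_t})<\I(B^n_\delta)$ for small $t$. On the other hand, for every $l\geq 0$,
$$
\|D^l(g_t-\delta)\|_{L^p(B^n)}\leq t^{n/p-l}\,\|D^l(\hat g-\delta)\|_{L^p(\R^n_-)}.
$$
This settles the case $mp<n$.

If $mp=n$ and $p>1$, it suffices to find metrics as in Lemma \ref{lem:handle} whose $m$th derivatives have arbitrarily small $L^p$-norm. After scaling, assume that $\hat g=\delta$ for $|x|\geq 1/2$. Let $\zeta$ be a smooth nonincreasing function which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $A,L\geq 1$, the map
$$
\Psi(x)\coloneqq e^{-A\zeta(L^{-1}\ln|x|)}\,x
$$
is a diffeomorphism of $\R^n_-$ which is the identity for $|x|\geq e^L$. So the pullback $\tilde g$ of the metric $\hat g(e^Ax)$ by $\Psi$ again satisfies Lemma \ref{lem:handle}. For $|x|\leq 1$ we have $\tilde g=e^{-2A}\hat g$. For $1\leq|x|\leq e^L$ we have $\tilde g=\Psi^*\delta$, and so $|D^m\tilde g|\leq C_AL^{-1}|x|^{-m}$. Thus
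$$
\|D^m\tilde g\|_{L^p}^p\leq Ce^{-2Ap}+C_AL^{1-p},
$$
which is small if we choose first $A$ and then $L$ large.
\end{proof}

\begin{note}\label{note:embed}
Here are metrics covered by Theorem \ref{thm:main} but not by the global results. Write $x=(x',x_n)$. Let $-3\leq F\leq 0$ be a smooth function on $\R^{n-1}$ with $F(0)=-1$, $F=-3$ near $|x'|=1$, and $F=0$ for $|x'|\geq 2$. For small $\lambda>0$, the domain $U\coloneqq\{x_n\leq\lambda F(x')\}$ is the image of $\R^n_-$ under a diffeomorphism $\C^1$-close to the identity. Give $U$ the metric $dx_n^2+\phi(x_n)^2|dx'|^2$ over $|x'|<1$, and $\delta$ elsewhere. Here $\phi$ is smooth and close to $1$, with $\phi=1$ for $x_n\leq-2\lambda$, and $\phi''>0$ for $x_n>-2\lambda$. Via \eqref{eq:transfer} we obtain metrics $g_t\in\M_0(B^n)$ arbitrarily $\C^0$-close to $\delta$.

Let $q\coloneqq-e_n$, and $v_1v_2v_3$ be a horizontal equilateral triangle with inradius $3$ and center $-\lambda e_n/2$. Let $v$ be the midpoint of $v_1v_2$. The edges of the tetrahedron $qv_1v_2v_3$ lie in the interior of $U$, where the metric is Euclidean. For small $t$, the part of $U$ which corresponds to $B^n_{g_t}$ contains these edges, and the vertical segment from $q$ to $-3\lambda e_n/2$.

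If $B^n_{g_t}$ were $\textup{CAT}(0)$, then $v_1v_2v_3$ would span a flat triangle \cite[II.2.9]{bh}, so $d(v_3,v)=|v_3-v|$. This is false, since the metric is $\geq\delta$ and the segment $v_3v$ leaves $U$. If $B^n_{g_t}$ had an isometric immersion into a Cartan-Hadamard $n$-manifold, then $v_1v_2v_3$ and $qv_1v_2$ would span flat triangles there. Then the sides of $qv_3v$, and its angle at $q$, would have their Euclidean values. So $qv_3v$ would also span a flat totally geodesic triangle, which contains the vertical segment. But at $-3\lambda e_n/2$ all vertical planes have curvature $-\phi''/\phi<0$.
\end{note}

\begin{note}\label{note:star}
The isoperimetric ratio has infimum $0$ on the class $\M_0^\star(B^n)$ of star-shaped metrics considered in \cite{gs}. To see this, write $\delta=dr^2+r^2d\xi^2+(r\xi_1)^2d\vartheta^2$, where $\xi\in S^{n-2}$, $\xi_1>0$, and $\vartheta\in S^1$. For small $\lambda>0$, let $P\subset\{0<\xi_1<\lambda/2\}$ be a closed spherical ball of radius $\lambda/10$. For $\xi$ near $P$, replace $r\xi_1$ by a regularized maximum of the convex functions $r\xi_1$ and $\lambda r-1$, which equals the former for $r\leq 1$ and the latter for $r\geq 4/\lambda$. Then replace $r^2d\xi^2$ by $\phi(r)^2d\xi^2$, where $\phi$ is smooth and convex, equals $r$ for $r\leq 4/\lambda$, and eventually has slope $1/\lambda$.

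The resulting warped product has nonpositive curvature \cite[Sec. 7]{bo}, and rays from the origin are still unit speed geodesics. For large $R$, the union of $B^n$ and $\{r\leq R,\ \xi\in P\}$ has volume $\geq c\lambda R^n$ and perimeter $\leq C\lambda R^{n-1}$, where $c$ and $C$ depend only on $n$. So its isoperimetric ratio is at most $C\lambda$. This bound persists when we smooth the radial function across a thin collar of $\partial P$.
\end{note}

\begin{note}\label{note:other}
The constant $\epsilon$ in Theorem \ref{thm:main2} must depend on $\kappa$, even in $\R^n$. Indeed, in cylindrical coordinates, give $B^n\cap\{s\geq t\}$ the flat metric $ds^2+(1-\epsilon)s^2d\vartheta^2+|dy|^2$. As $t\to 0$, its isoperimetric ratio tends to $\sqrt{1-\epsilon}\,\I(B^n_\delta)$.

Furthermore, for $n\geq 4$, nonpositive Ricci curvature does not suffice in Theorem \ref{thm:main}. About a nonflat point of a Ricci-flat manifold, the ball of radius $r$ has volume $|B^n|r^n(1-cr^4+O(r^6))$ with $c>0$ \cite{gray}. Its perimeter is the derivative of this expansion, so its isoperimetric ratio is $(1-5cr^4+O(r^6))\I(B^n_\delta)$. After rescaling, these balls converge smoothly to $B^n_\delta$.
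\end{note}

\end{document}
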